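\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\B}{\mathbf B}
\newcommand{\bM}{\mathbb M}\newcommand{\bx}{\mathbf x}
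\newcommand{\tU}{\widetilde{\mathcal U}}\newcommand{\tg}{\tilde g}
\newcommand{\tD}{\widetilde D}\newcommand{\hO}{\widehat O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\mathbin{\overline\otimes}}

\title{Causal realization of instruments in local quantum physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In quantum mechanics every completely positive (CP) instrument is realized by a measuring process. In quantum field theory the unitary of such a process may transmit signals faster than light, and Fewster and Verch have replaced it by a coupling that is itself a causal field theory. We prove a realization theorem for these causal measurement schemes. It applies to every locally covariant theory with the time-slice and split properties, free or not. Let an input region lie in the past, and an output region in the future, of a point of Minkowski space. Then a CP instrument between their algebras is realized exactly by a Fewster--Verch scheme, with a compact coupling zone between the two regions, if and only if it has the normal extension property of Okamura and Ozawa. The same holds in causally convex normal neighborhoods of any globally hyperbolic spacetime. In particular, every measuring process on a double cone of radius $r$ is reproduced causally after any delay greater than $2r$, and this threshold is sharp. Every local observable has an exact measurement scheme even without the split property. Finally, when the coupling zone is allowed to grow, we show that in a theory with a mass gap every CP instrument on the global algebra is a limit of instruments of causal schemes.
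\end{abstract}

\section{Introduction}

The aim of this paper is to determine which measurements on a quantum field can be carried out by an apparatus that itself obeys relativistic causality. Without the requirement of causality the answer is known. Davies and Lewis \cite{DL70} described the statistics and the state change of a measurement by an instrument. Ozawa \cite{Oza84} proved that, in quantum mechanics, the completely positive (CP) instruments are exactly those obtained from a unitary interaction with a probe followed by the reading of a meter. Okamura and Ozawa \cite{OO16} carried this theorem over to general von Neumann algebras, where one further condition is needed, the normal extension property (NEP). Using the split property, they also extended an instrument with the NEP on a local algebra to a global instrument that does not disturb the causal complement of a slightly larger region.

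This kind of locality does not ensure causality. As Sorkin \cite{Sor93} observed, an operation localized in a bounded region may relay a signal between two observers who are spacelike to each other; see also Refs.~\cite{BGNP01,Jub22}. Fewster and Verch \cite{FV20} gave a definition of measurement that is free from this defect \cite{BFR21}. Their probe is a quantum field. The coupled system must again be a field theory, satisfying locality and the time-slice axiom, and it must agree with the uncoupled one outside a compact zone. The price is that dilation theorems no longer supply the interaction. The problem of finding a substitute for them was posed by Fewster, Jubb, and Ruep \cite{FJR23} for observables, and by Mandrysch and Navascu\'es \cite{MN25} for positive operator valued measures (POVMs) and instruments.

The answers obtained so far concern linear fields. For the scalar field, every local observable is a limit of observables induced by schemes \cite{FJR23}, and Gaussian measurements of a smeared field are limits of realizable instruments \cite{MN25}. Fewster \cite{Few25} realized every local POVM of the Klein--Gordon field exactly, by swapping it with a second copy. Mandrysch, Simmons, and Navascu\'es \cite{MSN26} asymptotically realized a class of instruments of this field whose nonselective channels are random displacements, which yields general instruments in a heralded, probabilistic way. They also showed, by Bell tests around the interaction zone, that the absence of signaling does not imply realizability, and that a related decision problem is undecidable. For interacting fields, Graham and Rejzner \cite{GR26} constructed the operations induced by a given Lagrangian coupling. To our knowledge, no analogue of Ozawa's theorem has been available for any field, and outside linear theories it has not been known whether all local observables can be measured.

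Our main result, Theorem \ref{main}, is such an analogue. Suppose that the input region lies in the past, and the output region in the future, of a point $p$ of Minkowski space, and assume the split property. We show that a CP instrument between the two local algebras is realized by a Fewster--Verch scheme if and only if it has the NEP. The realization is exact and deterministic, and the coupling takes place after the input and before the output. Thus, once enough time is allowed, causality excludes none of the measuring processes of Okamura and Ozawa. No field equation or internal symmetry is used. Apart from the usual axioms we need only that the theory remains defined when its light cones are narrowed in a compact set, which is a small part of local covariance \cite{BFV03}. The theorem also holds in causally convex normal neighborhoods of curved spacetimes.

The proof has a geometric and an algebraic part. We first construct a smooth metric, with narrower light cones, in which every causal curve through the input or the output region crosses a small disc around $p$. Signals near the disc are so slow that it can be contracted to the point $p$ without making any of them superluminal. We then show that an arbitrary unitary can be inserted at $p$ without violating locality, additivity, or the time-slice axiom at any scale. Dilation theory thereby becomes available again. Deformations of the metric are a familiar tool \cite{FNW81,BFV03}, and Fewster \cite{Few15} used them to move local algebras into other regions in his study of the split property. The intuition that any operation is allowed once the system has been gathered in one place is familiar as well. What is new here is the construction of a coupled net that turns this intuition into an exact statement. This net is not given by a Lagrangian, and it has observables localized at the single event $p$. It is a relativistic version of the impulsive interaction of von Neumann's model.

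Section \ref{se:pre} contains the preliminaries on nets, instruments, and measurement schemes. In Section \ref{se:funnel} we construct the metric and the coupled net. In Section \ref{se:real} we prove the realization theorem, apply it to POVMs, and show that its geometric hypothesis is sharp for double cones. In Section \ref{se:approx} we show that causal schemes with a fixed meter region approximate all CP instruments on the global algebra if and only if the algebra of a light cone is irreducible, as is the case when there is a mass gap.

\section{Preliminaries}\label{se:pre}

Throughout, $M$ is a connected, oriented and time-oriented, globally hyperbolic spacetime of dimension at least two, with metric $g$ of signature $(-,+,\dots,+)$. We refer to Refs.~\cite{ONe83,Min19} for causality theory. Causal curves are taken to be locally Lipschitz. The sets $J^+(X)\cap J^-(Y)$ are compact for compact $X,Y$, and an inextendible causal curve eventually stays outside any given compact set at both ends. We denote by $D(X)$ the set of points $x$ such that every inextendible causal curve through $x$ meets $X$.

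A \emph{region} is a nonempty, open, causally convex set. The regions form a base of the topology. We denote by $\cK(M)$ the set of relatively compact regions, and write $O\Subset L$ if $O\in\cK(M)$ and $\overline O\subset L$. Every compact subset of a region $L$ lies in some $O\Subset L$. Moreover,
\begin{equation}\label{cpt}
\text{every compact subset of $D(L)$ lies in $D(O)$ for some $O\Subset L$.}
\end{equation}
Indeed, otherwise we could exhaust $L$ by regions $O_n\Subset L$, choose inextendible causal curves through the compact set that miss $O_n$, and obtain a limit curve that misses $L$.

Subalgebras of von Neumann algebras are always assumed to contain the unit.

\begin{definition}[Nets]
A \emph{net} on $M$ is a unital $*$-algebra $\cA$ that is the union of W$^*$-algebras $\cA(O)$, $O\in\cK(M)$, with separable preduals, satisfying the following conditions.

(i) (Time-slice axiom) If $O_1\subset D(O_2)$, then $\cA(O_1)$ is a W$^*$-subalgebra of $\cA(O_2)$.

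(ii) (Locality) If $O_1$ and $O_2$ are causally disjoint, then $\cA(O_1)$ and $\cA(O_2)$ commute.

(iii) (Additivity) If $O=\bigcup_jO_j$, then $\cA(O)=\bigvee_j\cA(O_j)$.
\end{definition}

Condition (i) includes isotony. For any region $L$ we put $\cA[L]=\bigcup_{O\Subset L}\cA(O)$. By (\ref{cpt}), we have $\cA[L_1]\subset\cA[L_2]$ whenever $L_1\subset D(L_2)$. Hence $L\mapsto\cA[L]$ satisfies isotony, Einstein causality, and the time-slice property as required in Ref.~\cite{FV20}. That paper also lists a Haag property, which is used for the measured system in order to localize induced observables. As in Ref.~\cite{MSN26}, it is not part of our definition.

The tensor product $\cA\otimes\cB$ of two nets is the net with local algebras $\cA(O)\ot\cB(O)$. A net on Minkowski space has the \emph{split property} if, for all double cones $O_1\Subset O_2$, there is a type I factor between $\cA(O_1)$ and $\cA(O_2)$.

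A \emph{zone} is a compact, causally convex set $K\subset M$. A \emph{medium} in $K$ is a smooth Lorentz metric $\tg$ on $M$ that equals $g$ outside $K$ and whose causal vectors are $g$-causal. With the inherited time orientation it defines a spacetime $\widetilde M$. Spacelike Cauchy surfaces of $M$ are Cauchy surfaces of $\widetilde M$, so $\widetilde M$ is globally hyperbolic. Every region of $M$ is a region of $\widetilde M$. We write $\tD$ for the domain of dependence in $\widetilde M$; all other causal notions refer to $g$ unless stated otherwise.

\begin{definition}[Deformable nets]
A net $\cA$ on $M$ and a net $\cC$ on $M$ or $\widetilde M$ \emph{agree outside} $K$ if we are given $*$-isomorphisms $\chi_L:\cA[L]\to\cC[L]$, for all regions $L$ of $M$ disjoint from $K$, that are compatible with restriction to subregions and satisfy $\chi_L(\cA(O))=\cC(O)$ for $O\Subset L$. A net on $M$ is \emph{deformable} if, for every zone $K$ and every medium in $K$, it agrees outside $K$ with some net on $\widetilde M$.
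\end{definition}

\begin{example}
A locally covariant theory \cite{BFV03} with values in nets is deformable, because each such $L$ is embedded isometrically in both $M$ and $\widetilde M$. The standard example is the Klein--Gordon field in four dimensions, with the local von Neumann algebras defined by quasifree Hadamard states \cite{Ver94}. On Minkowski space it has the split property \cite{BW86}. Examples that are not free fields are the nets on two-dimensional Minkowski space formed from two diffeomorphism covariant chiral nets. Here the null coordinates of $\tg$ identify $\widetilde M$ conformally with $M$, which defines the net on $\widetilde M$. On each $O\Subset L$ this identification is given by a pair of diffeomorphisms of the light rays, and their action defines $\chi_L$. These nets have the split property by Ref.~\cite{MTW18}.
\end{example}

From now on, the system $\cA$ and the probe $\cB$ are deformable nets on $M$ with properly infinite local algebras, and $\cB$ has a locally normal state $\omega$. The probe may be a free field or, if $\cA$ has such a state, a second copy of $\cA$. We put $\cU=\cA\otimes\cB$. The space $(S,\cF)$ of outcomes is a standard Borel space.

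Since a measurement takes time, we distinguish its input and output algebras.

\begin{definition}[Instruments and the NEP]
Let $\cM_-$ and $\cM_+$ be von Neumann algebras. A \emph{CP instrument} for $(\cM_-,\cM_+,S)$ is a map $\cI:\cM_+\times\cF\to\cM_-$ that is normal and completely positive in the first variable, is ultraweakly countably additive in the second, and satisfies $\cI(1,S)=1$. It has the \emph{NEP} if there are a probability measure $\mu$ on $(S,\cF)$ and a unital normal CP map $\Psi:\cM_+\ot L^\infty(S,\mu)\to\cM_-$ such that
\[
\Psi(A\otimes1_\Delta)=\cI(A,\Delta),\qquad A\in\cM_+,\ \Delta\in\cF.
\]
\end{definition}

If $\cM_-=\cM_+=\cM$, we speak of an instrument for $(\cM,S)$. The definition then agrees with that of Ref.~\cite{OO16}, since the algebra $L^\infty(S,\cI)$ used there is a direct summand of $L^\infty(S,\mu)$ that carries $\Psi$. The NEP is automatic if $S$ is countable or $\cM_+=\mathbb C$. It is also automatic for instruments for $(\B(\cH),S)$ \cite[Theorem IV.1]{OO16}, but not in general \cite[Section V]{OO16}.

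For a zone $K$, the \emph{in-region} and the \emph{out-region} are $M^-=M\setminus J^+(K)$ and $M^+=M\setminus J^-(K)$. Each contains a Cauchy surface, so that $\cC[M^\pm]=\cC$ for every net $\cC$ on $M$.

\begin{definition}[Measurement schemes, Fewster--Verch \cite{FV20}]
A \emph{coupling} in the zone $K$ is a net $\cC$ on $M$ that agrees with $\cU$ outside $K$. Its \emph{scattering morphism} is the automorphism
\[
\Theta=\chi_{M^-}^{-1}\circ\chi_{M^+}
\]
of $\cU$. A \emph{measurement scheme} $\bM$ consists of a coupling, a locally normal state $\sigma$ on $\cB$, and a spectral measure $E:\cF\to\cB(L)$ with $L\Subset M^+$, called a \emph{meter in} $L$. Its instrument is
\[
\cI_\bM(A,\Delta)=(\id\otimes\sigma)\,\Theta(A\otimes E(\Delta)),\qquad A\in\cA,\ \Delta\in\cF.
\]
The scheme \emph{realizes} an instrument $\cI$ for $(\cM_-,\cM_+,S)$, where $\cM_\pm$ are W$^*$-subalgebras of local algebras of $\cA$, if $\cI_\bM=\cI$ on $\cM_+\times\cF$. A coupling or a scheme lies \emph{between} $O_-$ and $O_+$ if $O_-\Subset M^-$ and $O_+\Subset M^+$.
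\end{definition}

It is essential that $\cC$ is a net for the original metric $g$. For $G_\pm\Subset M^\pm$, its axioms give
\begin{align}
\Theta(\cU(G_+))&\subset\cU(G_-) &&\text{if } G_+\subset D(G_-),\label{dep}\\
[\Theta(\cU(G_+)),\cU(G_-)]&=0 &&\text{if $G_+$ and $G_-$ are causally disjoint.}\label{nosig}
\end{align}
These relations exclude Sorkin's paradox \cite{BFR21}. By (\ref{cpt}) and (\ref{dep}), $\Theta$ maps each local algebra normally into another local algebra.

We shall also use the following standard fact.

\begin{lemma}\label{conj}
Let $\cP$ be a von Neumann algebra with separable predual, $\cN$ a type I factor, and $j_1,j_2:\cN\to\cP$ unital normal $*$-homomorphisms. Suppose that each $j_k(\cN)$ commutes with a type $\mathrm I_\infty$ subfactor of $\cP$. Then there is a unitary $u\in\cP$ with $u^*j_1(\cdot)u=j_2$.
\end{lemma}

\begin{proof}
Let $\{e_{kl}\}$ be matrix units of $\cN$. The projections $j_k(e_{11})$ have central support $1$. They are properly infinite, since their corners contain unital type $\mathrm I_\infty$ factors. Hence they are equivalent \cite[Corollary 6.3.5]{KR86}. Choose $v\in\cP$ with $vv^*=j_1(e_{11})$ and $v^*v=j_2(e_{11})$, and put $u=\sum_kj_1(e_{k1})\,v\,j_2(e_{1k})$.
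\end{proof}

\section{Funnels and Coupled Nets}\label{se:funnel}

In this section we construct the couplings. The geometric data are as follows.

\begin{definition}[Funnels]
Let $p\in M$ and $O_\pm\in\cK(M)$. A \emph{funnel} from $O_-$ through $p$ to $O_+$ consists of a zone $K\ni p$ with $O_\pm\Subset M^\pm$, a medium $\tg$ in $K$, and a continuous surjection $\varphi:M\to M$ satisfying the following conditions.

(i) $\varphi$ is the identity outside $K$, and $\varphi(K)\subset K$.

(ii) $\varphi$ maps inextendible future-directed $\tg$-causal curves to inextendible future-directed $g$-causal curves.

(iii) $O_-\cup O_+\subset\tD(\varphi^{-1}(p))$.
\end{definition}

We call a region $W\ni p$ a \emph{normal region around} $p$ if it is contained in a normal neighborhood of $p$. Every point has arbitrarily small normal regions around it. In Minkowski space we may take $W=M$.

\begin{theorem}\label{funnel}
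Let $W$ be a normal region around $p$, and let $O_\pm\Subset I^\pm(p)\cap W$. Then there is a funnel from $O_-$ through $p$ to $O_+$ whose zone lies in $W$.
\end{theorem}

\begin{proof}
\emph{Step 1: two compact sets that catch all curves.}
We use orthonormal, time-oriented normal coordinates $x=(t,\bx)$ centered at $p$, and put $q=t^2-|\bx|^2$. Since $W$ is causally convex,
\[
I^\pm(p)\cap W=\{x\in W:\pm t>|\bx|\},
\]
and the radial segment from $p$ to any point of these sets lies in $W$. By the Gauss lemma, on these sets the radial vector field is timelike and proportional to the gradient of $q$. Thus $q$ increases along future-directed causal curves in $I^+(p)\cap W$, and decreases along those in $I^-(p)\cap W$ \cite[Chapter 5]{ONe83}.

Choose $\kappa>0$ with $q>2\kappa$ on $\overline{O_-}\cup\overline{O_+}$, and let $W_0=\{x\in W:q(x)<2\kappa\}$. A point of $W\cap J^-(\overline{O_-})$ is joined to $\overline{O_-}$ by a causal curve in $I^-(p)\cap W$, and therefore satisfies $q>2\kappa$. The same argument applies to $O_+$, so
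\begin{equation}\label{W0}
W_0\cap J^-(\overline{O_-})=W_0\cap J^+(\overline{O_+})=\emptyset.
\end{equation}
The sets
\[
Y_\pm=J^\mp(\overline{O_\pm})\cap J^\pm(p)\cap\{q=\kappa\}
\]
are compact subsets of $I^\pm(p)\cap W$.

Every inextendible causal curve through $O_\pm$ meets $Y_\pm$. To see this for $O_-$, follow the curve to the future. It cannot remain in the compact set $J^+(\overline{O_-})\cap J^-(p)\subset W$, so it leaves $I^-(p)$. Up to and including the first point outside $I^-(p)$, it lies in that compact set, and $q=0$ at that point. Hence $q$ takes the value $\kappa$ on the way. The case of $O_+$ is symmetric.

Let $\Gamma$ be the union of the radial segments from $p$ to the points of $Y_-\cup Y_+$. It is a compact subset of $W_0$. Choose constants $0<c_0<c_1<c_2<c_3<1$ such that $|\bx|\le c_0|t|$ on $\Gamma$.

\emph{Step 2: a timelike vector field.}
The metric at $p$ is the Minkowski metric in these coordinates. Hence there is $\varepsilon>0$ such that the cylinder $\{|t|\le2\varepsilon,\ |\bx|\le2\varepsilon\}$ lies in $W_0$, and such that on this cylinder every vector $(1,\mathbf v)$ with $|\mathbf v|\le c_3$ is future timelike. By smoothing $|t|$ we obtain a smooth function $m>0$ with
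\[
|m'|\le1,\qquad m(t)=|t|\ \text{ for }|t|\ge\varepsilon,\qquad |t|\le m(t)\le\varepsilon\ \text{ for }|t|\le\varepsilon .
\]
We introduce new coordinates $(t,z)$ on $W$ by $z=\bx/m(t)$, and put
\[
Z=\{|t|\le\varepsilon,\ |z|\le c_2\},\qquad T=\Gamma\cup Z\subset W_0 .
\]
We have $|z|\le c_0$ on $\Gamma$, so $\Gamma\cap\{|t|\le\varepsilon\}\subset Z$.

Let $X$ be the derivative with respect to $t$ at fixed $z$. In the normal coordinates $X=(1,m'(t)z)$. It is future timelike on $Z$ by the choice of $\varepsilon$. It is also future timelike on $\Gamma\setminus Z$, where it equals the radial field divided by $t$. For $y\in Y_\pm$, the integral curve of $X$ between $y$ and the hyperplane $t=0$ lies in $T$, because it is radial while $|t|\ge\varepsilon$ and lies in $Z$ while $|t|\le\varepsilon$.

\emph{Step 3: the medium.}
Choose a compact neighborhood $T_1$ of $T$ and a smooth function $\zeta:M\to[0,1]$ equal to $1$ on $T_1$, such that $\operatorname{supp}\zeta$ is a compact subset of $W_0$ on which $X$ is future timelike. Put
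\[
K=J^+(\operatorname{supp}\zeta)\cap J^-(\operatorname{supp}\zeta),\qquad
\tg=g+\lambda\,\zeta\sum_i dz_i\otimes dz_i ,
\]
where $\lambda>0$. Then $K$ is a zone in $W$, and $O_\pm\Subset M^\pm$ by (\ref{W0}). On $\operatorname{supp}\zeta$, the form $\tg$ is negative on $X$ and positive definite on every $g$-spacelike hyperplane. It is therefore a Lorentz metric. Since $\tg(v,v)\ge g(v,v)$ for all $v$, it is a medium in $K$.

Let $v$ be a future-directed $\tg$-causal vector at a point of $T_1$, of Euclidean length one in the coordinates $(t,z)$. Then $\lambda|dz(v)|^2\le-g(v,v)\le C$, with $C$ independent of $v$ and $\lambda$. For large $\lambda$, the vector $v$ is thus uniformly close to $X$ or to $-X$, and the latter is excluded by the time orientation. Consequently, given $\delta>0$, we can choose $\lambda$ so that
\begin{equation}\label{slow}
t\text{ increases and }|dz/dt|\le\delta\quad\text{along future-directed $\tg$-causal curves in }T_1 .
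\end{equation}
The next two steps each require $\delta$ to be small, in terms of data that do not depend on $\lambda$.

\emph{Step 4: the map $\varphi$.}
Let $\theta(z)$ be a smooth radial function with values in $[0,1]$, equal to $1$ for $|z|\le c_1$ and to $0$ for $|z|\ge c_2$. In the normal coordinates we define
\[
\varphi\bigl(t,m(t)z\bigr)=\bigl(t,f(t,z)\bigr),\qquad
f(t,z)=\bigl[\theta(z)|t|+(1-\theta(z))m(t)\bigr]z .
\]
This map is the identity outside $Z$, and we extend it by the identity to $M$. It is locally Lipschitz and maps $Z$ onto $Z$. Hence it is surjective and satisfies (i). It sends the disc $\{t=0,\ |z|\le c_1\}$ to $p$.

We have $|f(t,z)-f(t',z)|\le|z|\,|t-t'|$. Let $\Lambda$ be a Lipschitz constant of $f$ in $z$ for $|t|\le2\varepsilon$, and require $c_2+\Lambda\delta<c_3$. Let $\gamma$ be an inextendible future-directed $\tg$-causal curve. Near a point of $\gamma$ outside $Z$, we have $\varphi\circ\gamma=\gamma$, which is $g$-causal. Near a point of $\gamma$ in $Z$, we can parametrize $\gamma$ by $t$, and (\ref{slow}) shows that $\varphi\circ\gamma$ has coordinate speed
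\[
|d\bx/dt|\le|z|+\Lambda\delta<c_3
\]
almost everywhere. This part of $\varphi\circ\gamma$ lies in the cylinder of Step 2, so it is future-directed and $g$-causal. Finally, $\varphi\circ\gamma$ coincides with $\gamma$ near both ends, because $Z$ is compact. This proves (ii).

\emph{Step 5: focusing.}
Choose $0<\rho<c_1-c_0$ such that $(t,z')$ lies in the interior of $T_1$ whenever $(t,z)\in T$ and $|z'-z|\le\rho$. Require $\delta\max_T|t|<\rho$. An inextendible $\tg$-causal curve through $O_\pm$ is $g$-causal, so it passes through a point $y\in Y_\pm$. Follow it from $y$ towards $t=0$. By (\ref{slow}), it satisfies $|z-z(y)|<\rho$ as long as it stays in $T_1$ and has not passed $t=0$. By the last statement of Step 2, it therefore cannot leave $T_1$ before $t=0$. Since it cannot stay in $T_1$ forever, it reaches $t=0$, and it does so at a point with $|z|<c_0+\rho<c_1$. This point belongs to $\varphi^{-1}(p)$, which proves (iii).
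\end{proof}

Now fix a funnel. Since $\cA$ and $\cB$ are deformable, there is a net $\tU$ on $\widetilde M$ that agrees with $\cU$ outside $K$. We denote the corresponding isomorphisms by $\iota_L$, abbreviate $\iota_\pm=\iota_{M^\pm}$, and put
\[
\cP=\tU(O_-)\vee\tU(O_+).
\]
The next theorem shows that every unitary of $\cP$ can be applied causally.

\begin{theorem}\label{coupled}
For every unitary $u\in\cP$ there is a coupling in $K$ with scattering morphism
\begin{equation}\label{scatter}
\Theta(A)=\iota_-^{-1}\bigl(u^*\iota_+(A)u\bigr),\qquad A\in\cU .
\end{equation}
\end{theorem}

\begin{proof}
For $O\in\cK(M)$ put $\hO=\varphi^{-1}(O)$. This is a nonempty open subset of $O\cup K$. Every $\tg$-causal curve is part of an inextendible one, so condition (ii) for a funnel has three consequences. The set $\hO$ belongs to $\cK(\widetilde M)$. If $O_1$ and $O_2$ are causally disjoint in $M$, then $\hO_1$ and $\hO_2$ are causally disjoint in $\widetilde M$. If $O_1\subset D(O_2)$, then $\hO_1\subset\tD(\hO_2)$. Thus $O\mapsto\tU(\hO)$ is a net on $M$. We modify it at $p$.

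Call a region \emph{early} if it misses $J^+(p)$, and \emph{late} if it misses $J^-(p)$. By causal convexity, a region that does not contain $p$ is early or late. We need two observations.

(a) If $p\in D(O)$, then $u\in\tU(\hO)$. Indeed, let $\gamma$ be an inextendible $\tg$-causal curve through $O_\pm$. By condition (iii) for a funnel, $\varphi\circ\gamma$ passes through $p$. Hence it meets $O$, and $\gamma$ meets $\hO$. Thus $O_\pm\subset\tD(\hO)$, and $\cP\subset\tU(\hO)$.

(b) If $O$ is both early and late, then $u$ commutes with $\tU(\hO)$. Indeed, if an inextendible $\tg$-causal curve met both $\hO$ and $O_\pm$, its image would be a causal curve through both $O$ and $p$.

We define
\begin{align}
\cC(O)&=\tU(\hO) &&\text{if $O$ is early or $p\in D(O)$},\label{C1}\\
\cC(O)&=u^*\tU(\hO)u &&\text{if $O$ is late or $p\in D(O)$}.\label{C2}
\end{align}
At least one formula applies to each $O\in\cK(M)$. If both apply, they agree by (a) or (b). The union of the algebras $\cC(O)$ is the algebra $\tU$. We now verify the axioms.

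Let $O_1\subset D(O_2)$. It suffices to show that one formula applies to both regions. This is clear if $p\in D(O_2)$. Otherwise some inextendible causal curve $\gamma$ through $p$ misses $O_2$, and $O_2$ is early or late. Suppose that $O_2$ is early. If $O_1$ contained a point $x\in J^+(p)$, we could follow $\gamma$ up to $p$, go on to $x$, and continue inextendibly to the future. This curve would miss $O_2$, contrary to $x\in D(O_2)$. Hence $O_1$ is early. In the same way, $O_1$ is late if $O_2$ is late. This proves the time-slice axiom.

Let $O_1$ and $O_2$ be causally disjoint. If both are early, (\ref{C1}) applies to both. Otherwise one of them, say $O_1$, meets $J^+(p)$. Then $O_2$ is late, and $O_1$ is late or contains $p$, so (\ref{C2}) applies to both. In either case the two algebras commute.

Let $O=\bigcup_jO_j$, so that $\hO=\bigcup_j\hO_j$. If $p\notin O$, then $O$ and the $O_j$ are all early or all late, and additivity follows from that of $\tU$. If $p\in O$, then $p\in O_j$ for some $j$, so $u\in\bigvee_j\cC(O_j)$ by (a). This algebra then contains every $\tU(\hO_j)$, and hence equals $\tU(\hO)=\cC(O)$.

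Finally, let $L$ be a region disjoint from $K$. It is early or late, and $\hO=O$ for all $O\Subset L$. Put $\chi_L=\iota_L$ if $L$ is early, and $\chi_L=u^*\iota_L(\cdot)u$ if $L$ is late. By (b), the two prescriptions agree when both apply. They are compatible with restriction, since subregions of an early or a late region are of the same kind. They map $\cU(O)$ onto $\cC(O)$ for $O\Subset L$. Thus $\cC$ is a coupling. Since $p\in K$, the region $M^-$ is early and $M^+$ is late, which gives (\ref{scatter}).
\end{proof}

\begin{remark}
The proof shows that each inclusion $\cC(O_1)\subset\cC(O_2)$ is isomorphic to the inclusion $\tU(\hO_1)\subset\tU(\hO_2)$ of the uncoupled theory on a smooth spacetime. In physical terms, a smooth refractive medium guides the system and the probe into a disc of arbitrarily small radius, where they interact impulsively. The contraction of this disc to $p$ removes the violation of causality that would otherwise remain at the scale of the disc.
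\end{remark}

\section{Completely Positive Instruments and Causal Measurement Schemes}\label{se:real}

Up to Corollary \ref{povm}, we fix a normal region $W$ around a point $p$, regions $O_\pm\Subset I^\pm(p)\cap W$, a region $L\subset O_+$, and a funnel as in Theorem \ref{funnel}. We first show that a scattering morphism can be prescribed on a type I factor in the output region.

\begin{proposition}\label{transport}
Let $\cN\subset\cU(O_+)$ be a type I factor and $\pi:\cN\to\cU(O_-)$ a unital normal $*$-homomorphism. Suppose that $\cN$ commutes with a type $\mathrm I_\infty$ subfactor of $\cU(O_+)$, and that $\pi(\cN)$ commutes with a type $\mathrm I_\infty$ subfactor of $\cU(O_-)$. Then there is a coupling in $K$ with $\Theta|_\cN=\pi$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{conj} to the homomorphisms $\iota_+|_\cN$ and $\iota_-\circ\pi$ of $\cN$ into $\cP$. We obtain a unitary $u\in\cP$ with $u^*\iota_+(A)u=\iota_-(\pi(A))$ for all $A\in\cN$. The assertion follows from Theorem \ref{coupled}.
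\end{proof}

Next we prepare the probe. A properly infinite algebra contains a copy of $\B(\ell^2)\ot\B(\ell^2)$. Hence there are type $\mathrm I_\infty$ factors $\cG_-\subset\cB(O_-)$ and $\cG_+\subset\cB(L)$, each of which commutes with a further type $\mathrm I_\infty$ factor in the same local algebra. Identify $\cG_-$ with $\B(\ell^2)$, with matrix units $e_{kl}$ and basis vectors $\delta_k$. As in the usual construction of local preparations \cite{Wer87}, put
\begin{equation}\label{state}
\sigma(B)=\sum_k\omega(e_{k1}Be_{1k}),\qquad B\in\cB .
\end{equation}
This is a locally normal state. Its restriction to $\cG_-$ is the vector state of $\delta_1$, and it agrees with $\omega$ on the algebras of regions causally disjoint from $O_-$.

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\cM_\pm\subset\cN_\pm\subset\cA(O_\pm)$, where $\cM_\pm$ are von Neumann algebras and $\cN_\pm$ are type I factors. For a CP instrument $\cI$ for $(\cM_-,\cM_+,S)$, the following conditions are equivalent:

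(i) $\cI$ has the NEP.

(ii) $\cI$ is realized by a measurement scheme.

(iii) $\cI$ is realized by a measurement scheme between $O_-$ and $O_+$, with zone in $W$ and meter in $L$.

\noindent The zone and the probe state in (iii) can be chosen independently of $\cI$.
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(ii) This is trivial.

(ii)$\Rightarrow$(i) The meter $E$ takes its values in a local algebra of $\cB$. Let $\mu$ be the distribution of $E$ in a faithful normal state of that algebra. Then $E$ extends to a normal $*$-homomorphism $\widehat E$ of $L^\infty(S,\mu)$. The map
\[
\Psi=(\id\otimes\sigma)\circ\Theta\circ(\id\otimes\widehat E)
\]
is a unital normal CP map from $\cM_+\ot L^\infty(S,\mu)$ into a local algebra of $\cA$. It sends $A\otimes1_\Delta$ to $\cI(A,\Delta)\in\cM_-$. By normality, its whole range lies in $\cM_-$.

(i)$\Rightarrow$(iii) Let $\mu$ and $\Psi$ be as in the definition of the NEP. Identify $\cN_\pm$ with $\B(\cH_\pm)$, where $\cH_\pm$ are separable. Identify $\cG_+$ with $\B(\cL)$, where $\cL=L^2(S,\mu)\otimes\ell^2$, and let $E(\Delta)\in\cG_+$ be the operator of multiplication by $1_\Delta$. Then $\cM_+\ot L^\infty(S,\mu)$ is a von Neumann algebra on $\cH_+\otimes\cL$, and $\Psi$ maps it into $\B(\cH_-)$.

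The minimal Stinespring representation of $\Psi$ is normal and acts on a separable space. It is therefore equivalent to a subrepresentation of a countable multiple of the identity representation \cite[Theorem IV.5.5]{Tak79}. Hence there is an isometry $V:\cH_-\to\cH_+\otimes\cL\otimes\ell^2$ with
\[
\Psi(C)=V^*(C\otimes1)V,\qquad C\in\cM_+\ot L^\infty(S,\mu).
\]
By enlarging the last tensor factor we may assume that the range of $V$ has infinite codimension. Then there is a unitary
\[
Y:\cH_-\otimes\ell^2\to\cH_+\otimes\cL\otimes\ell^2\quad\text{with}\quad Y(\xi\otimes\delta_1)=V\xi .
\]
Put $\cN=\cN_+\ot\cG_+\subset\cU(O_+)$, and define
\[
\pi:\cN\to\cN_-\ot\cG_-\subset\cU(O_-),\qquad\pi(C)=Y^*(C\otimes1)Y .
\]
The factor $\cN$ commutes with a type $\mathrm I_\infty$ subfactor of $1\otimes\cB(L)$, and $\pi(\cN)$ commutes with $Y^*(1\otimes1\otimes\B(\ell^2))Y$. By Proposition \ref{transport}, there is a coupling in $K$ with $\Theta|_\cN=\pi$. Let $\bM$ consist of this coupling, the state (\ref{state}), and the meter $E$. For $A\in\cM_+$ and $\Delta\in\cF$ we obtain
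\[
\cI_\bM(A,\Delta)=(\id\otimes\sigma)\,\pi(A\otimes E(\Delta))
=V^*(A\otimes E(\Delta)\otimes1)V=\cI(A,\Delta).
\]
Neither $K$ nor $\sigma$ depends on $\cI$.
\end{proof}

When only the statistics of the outcome are prescribed, we obtain an exact and model-independent answer to the question of Ref.~\cite{FJR23}. The second case below, and hence the last assertion, needs no split property.

\begin{corollary}\label{povm}
Let $\Pi:\cF\to\cA(O_-)$ be a POVM. Suppose that its values lie in a type I subfactor of $\cA(O_-)$, or that $S$ is countable. Then there is a scheme $\bM$ between $O_-$ and $O_+$, with zone in $W$ and meter in $L$, such that $\cI_\bM(1,\Delta)=\Pi(\Delta)$ for all $\Delta\in\cF$. In particular, every self-adjoint $A\in\cA(O_-)$ equals $(\id\otimes\sigma)\Theta(1\otimes B)$ for some coupling and some self-adjoint $B\in\cB(L)$.
\end{corollary}

\begin{proof}
The first case is Theorem \ref{main} with $\cM_+=\cN_+=\mathbb C$.

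In the second case we may assume that $S\subset\{2,3,\dots\}$. The operator
\[
w=\sum_{k\in S}\Pi(\{k\})^{1/2}\otimes e_{k1}\in\cA(O_-)\ot\cG_-
\]
is a partial isometry, and $w^*w=1\otimes e_{11}$ is orthogonal to $ww^*$. Hence $v=1-w^*w-ww^*+w+w^*$ is a self-adjoint unitary with $v(1\otimes e_{11})=w$. Let $f_{kl}$ be matrix units of $\cG_+$. Apply Proposition \ref{transport} to $\cN=1\otimes\cG_+$ and the homomorphism defined by $\pi(1\otimes f_{kl})=v(1\otimes e_{kl})v$. Then $(\id\otimes\sigma)\Theta(1\otimes f_{kk})$ equals $\Pi(\{k\})$ for $k\in S$ and vanishes for $k\notin S$. We obtain the meter by assigning $f_{kk}$ to the outcome $k\in S$ and the remaining $f_{kk}$ to any one outcome.

The last assertion follows because $A$ is a real affine function of an operator between $0$ and $1$, which defines a POVM with two outcomes.
\end{proof}

\begin{remark}
Mandrysch and Navascu\'es \cite{MN25} asked which instruments admit a movable Heisenberg cut. This means that the meter can itself be measured by a later scheme, and so on for any finite number of steps. All the instruments with the NEP in Theorem \ref{main} have this property exactly. Indeed, choose $p_1\in O_+$, a normal region $W_1\subset O_+$ around $p_1$, and $L\Subset I^-(p_1)\cap W_1$. The meter takes its values in the type I factor $\cG_+\subset\cB(L)$. By Corollary \ref{povm}, applied with $\cB$ as the system, it is measured by a scheme with zone in $W_1\subset M^+$. The meter of that scheme again takes its values in a type I factor, in a region that we may choose as before, so the argument can be repeated.
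\end{remark}

In Minkowski space with the split property, Theorem \ref{main} applies to $\cM_\pm=\cA(G_\pm)$ for all $G_\pm\Subset I^\pm(p)$, since a compact subset of an open light cone lies in a double cone whose closure is in that light cone. In particular, it identifies the measuring processes of Okamura and Ozawa with the measurement schemes of Fewster and Verch, up to statistical equivalence and a delay.

\begin{corollary}\label{delay}
Let $\cA$ be a translation covariant net on Minkowski space with the split property. Let $O=\{|t|+|\bx|<r\}$, let $\tau>2r$, and let $\alpha_\tau:\cA(O)\to\cA(O_\tau)$ be the translation by time $\tau$. For a CP instrument $\cI$ for $(\cA(O),S)$, the following conditions are equivalent:

(i) $\cI$ has the NEP.

(ii) $\cI$ is realized by a measuring process in the sense of Ref.~\cite{OO16}.

(iii) There is a measurement scheme $\bM$ between $O$ and $O_\tau$ such that
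\[
\cI_\bM(\alpha_\tau(A),\Delta)=\cI(A,\Delta),\qquad A\in\cA(O),\ \Delta\in\cF .
\]
\end{corollary}

\begin{proof}
The equivalence of (i) and (ii) is Ref.~\cite[Theorem III.4]{OO16}. For (i) and (iii), take $p=(\tau/2,\mathbf 0)$, and let $O_-$ and $O_+$ be slightly larger double cones around $O$ and $O_\tau$. Apply Theorem \ref{main} to the instrument $\cI(\alpha_\tau^{-1}(\cdot),\cdot)$ for $(\cA(O),\cA(O_\tau),S)$.
\end{proof}

For example, the L\"uders instrument $A\mapsto P_kAP_k$ of any discrete observable in $\cA(O)$ is realized in this way, and so is any unitary operation on $\cA(O)$. This is consistent with Sorkin's argument, because the prescribed state change is delivered in $O_\tau$, which every point of $O$ can influence. The following proposition shows that such a condition is necessary.

\begin{proposition}\label{sharp}
Suppose that $G_-,G_+\in\cK(M)$ contain causally disjoint points. Then there are a unital normal CP map $\Phi:\cA(G_+)\to\cA(G_-)$ and a unitary $A\in\cA(G_+)$ such that
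\[
\|\cI_\bM(A,S)-\Phi(A)\|\ge1
\]
for every measurement scheme $\bM$ between $G_-$ and $G_+$.
\end{proposition}

\begin{proof}
Choose causally disjoint regions $H_\pm\subset G_\pm$ and a copy of the $2\times2$ matrices in each $\cA(H_\pm)$. The algebra $\cA(G_+)$ is the tensor product of its copy with the relative commutant. A normal slice map therefore gives a unital normal CP map $\Phi$ that sends the copy in $\cA(H_+)$ isomorphically onto the copy in $\cA(H_-)$. Let $A\in\cA(H_+)$ and $B\in\cA(H_-)$ be Pauli matrices such that $B$ anticommutes with $\Phi(A)$. By (\ref{nosig}), $B$ commutes with $\cI_\bM(A,S)$. Hence $C=\Phi(A)-\cI_\bM(A,S)$ satisfies $C-BCB=2\Phi(A)$, and $\|C\|\ge1$.
\end{proof}

Consider two double cones $G_\pm$ in Minkowski space such that $G_+$ is not entirely earlier than $G_-$. The set $G_+-G_-$ is open and connected, so it either contains a spacelike vector or lies in the open forward light cone. In the first case Proposition \ref{sharp} applies. In the second case the lower tip of $G_+$ is in the causal future of the upper tip of $G_-$, and Theorem \ref{main} applies unless these tips coincide or are lightlike separated. Apart from this boundary case, we have thus determined when all instruments with the NEP can be realized between two double cones. In particular, Corollary \ref{delay} fails for $0\le\tau<2r$.

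\section{Approximations of Global Instruments}\label{se:approx}

So far we have prescribed the instrument on a bounded output region. We now prescribe it on all observables, without a delay, and ask for an approximate realization. Relation (\ref{nosig}) restricts the limits of schemes with a common zone, so we allow the zone to vary, as in the general notion of an asymptotic measurement scheme \cite{FJR23}.

In this section $M$ is Minkowski space and $\cA$ has the split property. We assume that $\cA$ acts irreducibly on a separable Hilbert space $\cH$, with the $\cA(O)$ as von Neumann algebras. We also assume that $\cA$ is covariant under a continuous unitary representation of the translations, whose Hamiltonian $H$ is positive with kernel $\mathbb C\Omega$. The theory has a \emph{mass gap} if $0$ is isolated in the spectrum of $H$. We put $V_-=I^-(0)$. By covariance, if $\cA[V_-]$ is irreducible, so is $\cA[I^-(p)]$ for every $p$.

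\begin{lemma}\label{identity}
Suppose that $\cA[I^-(p)]$ is irreducible. For any normal states $\rho_1,\dots,\rho_n$ on $\B(\cH)$ and any $\varepsilon>0$, there are $G\Subset I^-(p)$ and a unital normal CP map $\Phi:\B(\cH)\to\cA(G)$ such that $\|\rho_j\circ\Phi-\rho_j\|<\varepsilon$ for all $j$.
\end{lemma}

\begin{proof}
Let $h_{kl}$ be matrix units of $\B(\cH)$, let $C_{kl}$ denote the matrix entries of $C\in\B(\cH)$, and put $P_N=\sum_{k\le N}h_{kk}$. The column $(h_{1k})_{k\le N}$ has norm one. By the Kaplansky density theorem for $N\times N$ matrices over $\cA[I^-(p)]$, it is a strong limit of columns $(a_k)_{k\le N}$ with $a_k\in\cA[I^-(p)]$ and $\sum_ka_k^*a_k\le1$. For each such column,
\[
\Phi(C)=\sum_{k,l\le N}C_{kl}\,a_k^*a_l+C_{11}\Bigl(1-\sum_{k\le N}a_k^*a_k\Bigr)
\]
defines a unital normal CP map into $\cA(G)$ for some $G\Subset I^-(p)$. Let $\rho$ be a normal state. Since $\rho(a_k^*a_l)\to\rho(h_{kl})$, the states $\rho\circ\Phi$ converge in norm to the state
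\[
C\mapsto\rho(P_NCP_N)+\rho(1-P_N)\,C_{11}.
\]
This state converges in norm to $\rho$ as $N\to\infty$. It suffices to choose first $N$ and then the column.
\end{proof}

\begin{theorem}\label{dense}
Let $L\in\cK(M)$. The following conditions are equivalent:

(i) $\cA[V_-]$ is irreducible.

(ii) For every standard Borel space $(S,\cF)$ and every CP instrument $\cI$ for $(\B(\cH),S)$, there are measurement schemes $\bM_n$ with meters in $L$ such that
\[
\lim_{n\to\infty}\ \sup_{\Delta\in\cF}\ \sup_{A\in\cA(O),\ \|A\|\le1}
\bigl|\rho\bigl(\cI_{\bM_n}(A,\Delta)-\cI(A,\Delta)\bigr)\bigr|=0
\]
for every $O\in\cK(M)$ and every normal state $\rho$ on $\B(\cH)$.

\noindent Both conditions hold if the theory has a mass gap.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Let $O_n\supset L$ be an increasing sequence of double cones that exhausts $M$, and choose points $p_n$ with $O_n\Subset I^+(p_n)$. Let $\{\rho_j\}$ be a norm dense sequence of normal states. By Lemma \ref{identity}, there are $G_n\Subset I^-(p_n)$ and unital normal CP maps $\Phi_n:\B(\cH)\to\cA(G_n)$ with $\|\rho_j\circ\Phi_n-\rho_j\|<1/n$ for $j\le n$. It follows that $\|\rho\circ\Phi_n-\rho\|\to0$ for every normal state $\rho$.

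The instrument $\cI$ has the NEP \cite[Theorem IV.1]{OO16}. Hence so does the instrument $\Phi_n(\cI(\cdot,\cdot))$ for $(\cA(G_n),\cA(O_n),S)$. By Theorem \ref{main} and the split property, the latter is realized by a scheme $\bM_n$ with meter in $L$. As soon as $O\subset O_n$, the supremum in (ii) is at most $\|\rho\circ\Phi_n-\rho\|$.

(ii)$\Rightarrow$(i) Choose a point $y$ with $L\Subset I^-(y)$, and let $\bM$ be any scheme with meter in $L$. For sufficiently negative $s$, the region $G=I^-(y)\cap\{s<t<s+1\}$ satisfies $G\Subset M^-$ and $L\subset D(G)$. By (\ref{dep}) and additivity,
\[
\cI_\bM(1,\Delta)\in\cA(G)\subset\cA[I^-(y)]''.
\]
Apply (ii) to the L\"uders instrument of $\{P,1-P\}$, where $P$ is any projection on $\cH$. Then $P$ is a weak limit of such operators, so $\cA[I^-(y)]''=\B(\cH)$.

That a mass gap implies (i) is due to Sadowski and Woronowicz \cite{SW71}; see also Ref.~\cite{BR14}. We include a short proof under the present assumptions. Put $U(s)=e^{isH}$. Since $H\ge0$, a closed subspace that is invariant under $U(s)$ for all $s$ in a half-line is invariant for all $s$. In particular, the closure of $\cA[V_-]\Omega$ is invariant under $U$, and hence contains $\cA\Omega$. Thus $\Omega$ is separating for $\cN=\cA[V_-]'$. We have $U(s)\cN U(-s)\subset\cN$ for $s\ge0$, so $\cH_0=\overline{\cN\Omega}$ is invariant under $U$ as well. On $\cH_0$ the vector $\Omega$ is cyclic and separating for $\cN$. By Borchers' theorem \cite{Bor92}, its modular operator $\Delta_\Omega$ satisfies
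\[
\Delta_\Omega^{it}\,U(s)\,\Delta_\Omega^{-it}=U(e^{-2\pi t}s)\quad\text{on }\cH_0 .
\]
The spectrum of $H$ on $\cH_0$ is therefore invariant under dilations. If there is a mass gap, it must be $\{0\}$. Then $\cH_0=\mathbb C\Omega$, and $\cN=\mathbb C$.
\end{proof}

Condition (i) fails for the free massless field in four dimensions, where the algebras of the forward and backward light cones commute. In a massive theory, by contrast, Theorem \ref{dense} covers the ideal measurements considered by Sorkin. It also covers measurements of global quantities such as the particle number, for which Okamura and Ozawa \cite[Section VI]{OO16} expected a justification in terms of local measurements. The approximating apparatus intercepts the incoming particles at earlier and earlier times. Its zone grows without bound, so no signaling test or Bell test at a fixed position surrounds all the zones.

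We conclude with two questions that remain open. The first is whether all instruments with the NEP can be realized exactly by couplings that have no observables at a point, or by Lagrangian couplings in concrete models. The axioms of Fewster and Verch do not demand this, and our results show that any further restriction on instruments between $O_-$ and $O_+$ must come from an additional principle. The second concerns regions more general than double cones. There it can happen that every point of the input precedes every point of the output, although no single event lies between them. Neither Theorem \ref{main} nor Proposition \ref{sharp} applies to such a pair.

\end{document}
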